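\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\go}{G^{(0)}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}


\title[Irreducibility of Induced Representations]{A Short Proof of
  Irreducibility for Induced Representations of Groupoid
  $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ionescu and Williams proved that induction from a stability group of
  a second countable locally compact Hausdorff groupoid with Haar
  system preserves irreducibility.  We deduce this from one
  application of the Tietze extension theorem, without Morita
  equivalence or norm estimates.
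\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Induction from stability groups is the main source of irreducible
representations of a groupoid $C^{*}$-algebra.  For transformation
groups, the fact that it preserves irreducibility goes back to Mackey
\cite[\S6]{mackey} and Glimm \cite{glimm}, and to Williams
\cite[Proposition~4.2]{wil81} in the nonseparable case.  Various
classes of groupoids were handled in \cite{fs,mw,mrw96,clark}.
Ionescu and Williams \cite[Theorem~5]{iw} then proved the result for
every second countable locally compact Hausdorff groupoid with a Haar
system, and they later extended it to Fell bundles \cite{iw-fell}.
Steinberg \cite[Proposition~7.19]{steinberg} proved an algebraic
counterpart for simple modules over the algebras of ample groupoids.
The purpose of this note is to give a short and elementary proof of
the theorem in \cite{iw}.

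The original proof has two parts.  First, the equivalence theorem
\cite[Theorem~2.8]{mrw87} and Rieffel's theory show that the
$C^{*}$-algebra of an imprimitivity groupoid acts irreducibly on the
induced space.  Second, operators from that algebra are approximated
weakly by operators from $C_{c}(G)$.  The approximating net has to be
bounded, and the $I$-norm estimates used to arrange this
\cite[Lemmas 6 and~7]{iw} are the technical core of the argument.

We keep two ideas from \cite{iw}.  One is to show that the commutant
of the induced representation commutes with the imprimitivity
operators.  The other is to transfer the kernels of those operators to
$G$ along the map $(x,y)\mapsto xy^{-1}$.  What we change is the set
on which the transfer is made.  In \cite{iw} it is a compact square
$K\times K$.  We use the set of pairs with \emph{at least one}
coordinate in $K$.  This set need not be compact, but the map is
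proper on it, which is enough for Tietze's theorem.  The resulting
function reproduces both the operator and its adjoint exactly on
prescribed vectors, so the commutation relation becomes a one-line
identity and there is nothing to approximate.  A few lines of the
standard argument for imprimitivity bimodules (compare \cite{rieffel}
and \cite[\S3.3]{rw}) then finish the proof.  We need neither the
imprimitivity groupoid nor the equivalence theorem.

Section~\ref{sec:inducing} recalls the definition of the induced
representation, and Section~\ref{sec:main} contains the proof.

Throughout, $G$ denotes a second countable locally compact Hausdorff
groupoid with Haar system $\{\lambda^{v}\}_{v\in\go}$, and
representations of $C^{*}$-algebras are nondegenerate.  We use two
facts about locally compact Hausdorff spaces.  A proper continuous map
between such spaces is closed.  A compactly supported continuous
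function on a closed subset extends to a compactly supported
continuous function on the whole space (Tietze's theorem).

\section{Inducing from a Stability Group}
\label{sec:inducing}

Fix $u\in\go$.  Put $G_{u}=s^{-1}(u)$, and let
$H=G(u)=\{t\in G_{u}:r(t)=u\}$ be the stability group, with left Haar
measure $dt$ and modular function $\Delta$.  The image $\lambda_{u}$
of $\lambda^{u}$ under inversion has support $G_{u}$ and is invariant
under right translation by $H$.  We use the groupoid involution
$f^{*}(z)=\overline{f(z^{-1})}$ on both $C_{c}(G)$ and $C_{c}(H)$.
Accordingly, a unitary representation $L$ of $H$ on $\HH_{L}$ is
identified with the representation of $C^{*}(H)$ given by
$L(g)=\int_{H}g(t)\Delta(t)^{-1/2}L_{t}\,dt$ for $g\in C_{c}(H)$.

For $f\in C_{c}(G)$, $g\in C_{c}(H)$ and $\phi,\psi\in C_{c}(G_{u})$,
define $f*\phi$ and $\phi\cdot g$ in $C_{c}(G_{u})$, and
$\rip\psi\phi$ in $C_{c}(H)$, by
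\begin{align}
  f*\phi(x)&=\int_{G_{u}}f(xy^{-1})\phi(y)\,d\lambda_{u}(y),
  \label{eq:left}\\
  \phi\cdot g(x)&=\int_{H}\phi(xt)g(t^{-1})\,dt,\label{eq:right}\\
  \rip\psi\phi(t)&=\int_{G_{u}}\overline{\psi(y)}\phi(yt)\,
  d\lambda_{u}(y).\label{eq:inner}
\end{align}
Formula \eqref{eq:left} is the usual convolution
$\int f(z)\phi(z^{-1}x)\,d\lambda^{r(x)}(z)$, rewritten with
$z=xy^{-1}$.

By definition (see \cite[Chap.~II, \S2]{renault} and \cite[\S2]{iw}),
the induced representation $\pi=\Ind_{H}^{G}L$ of $C^{*}(G)$ acts on
the Hilbert space completion $\HH$ of $C_{c}(G_{u})\odot\HH_{L}$ for
the pre-inner product
\begin{equation*}
  (\phi\otimes h\mid\psi\otimes k)=\bigl(L(\rip\psi\phi)h\mid k\bigr),
\end{equation*}
and it is determined by $\pi(f)(\phi\otimes h)=(f*\phi)\otimes h$.
This definition is all that we take from the theory of induced
representations.

It is convenient to restate it in terms of the operators
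\begin{equation*}
  W_{\phi}:\HH_{L}\to\HH,\qquad W_{\phi}h=\phi\otimes h
  \qquad\bigl(\phi\in C_{c}(G_{u})\bigr).
\end{equation*}
They are bounded, because
$\|W_{\phi}h\|^{2}=(L(\rip\phi\phi)h\mid h)$.  Their ranges span a
dense subspace of $\HH$, so their adjoints separate the points of
$\HH$.  Moreover,
\begin{equation}
  \label{eq:W}
  \pi(f)W_{\phi}=W_{f*\phi},\qquad
  W_{\psi}^{*}W_{\phi}=L(\rip\psi\phi),\qquad
  W_{\phi\cdot g}=W_{\phi}L(g).
\end{equation}
The first two identities are the definitions.  For the third, Fubini's
theorem gives $\rip\psi{\phi\cdot g}=\rip\psi\phi*g$, so the two sides
agree after multiplication on the left by any $W_{\psi}^{*}$.

Note also that $\HH\neq0$ if $\HH_{L}\neq0$.  Indeed, take $\phi\ge0$
with $\phi(u)>0$, and let $\supp\phi$ shrink to $\{u\}$.  The
functions $\rip\phi\phi$ are nonnegative and nonzero, and their
supports shrink to $\{u\}$.  After normalization they form an
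approximate identity, so $L(\rip\phi\phi)\neq0$ for some $\phi$.

\section{The Main Theorem}
\label{sec:main}

\begin{thm}[Ionescu--Williams]
  \label{thm:main}
  Let $G$ be a second countable locally compact Hausdorff groupoid
  with a Haar system, and let $u\in\go$.  For every irreducible
  representation $L$ of $G(u)$, the representation $\Ind_{G(u)}^{G}L$
  of $C^{*}(G)$ is irreducible.
\end{thm}

The plan is to show that a closed subspace invariant under $\pi$ is
also invariant under each operator $W_{a}W_{b}^{*}$.  The following
lemma lets us replace that operator by some $\pi(f)$, on the left and
on the right at the same time.

\begin{lemma}
  \label{lem:exact}
  Given $a,b,\phi,\psi\in C_{c}(G_{u})$, there is an $f\in C_{c}(G)$
  such that
  \begin{equation*}
    f*\phi=a\cdot\rip b\phi\qquad\text{and}\qquad
    f^{*}*\psi=b\cdot\rip a\psi.
  \end{equation*}
\end{lemma}

We first deduce the theorem, and then prove the lemma.

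\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $M$ be a nonzero closed $\pi$-invariant subspace of $\HH$.  The
  orthogonal projection $P$ onto $M$ commutes with every $\pi(f)$.

  Fix $a,b\in C_{c}(G_{u})$ and put $R=W_{a}W_{b}^{*}$.  Given
  $\phi,\psi\in C_{c}(G_{u})$, choose $f$ as in Lemma~\ref{lem:exact}.
  By \eqref{eq:W},
  \begin{equation*}
    \pi(f)W_{\phi}=W_{a}L(\rip b\phi)=RW_{\phi}
    \quad\text{and}\quad
    \pi(f)^{*}W_{\psi}=W_{b}L(\rip a\psi)=R^{*}W_{\psi}.
  \end{equation*}
  The second equation says that $W_{\psi}^{*}\pi(f)=W_{\psi}^{*}R$.
  Hence
  \begin{equation*}
    W_{\psi}^{*}PRW_{\phi}=W_{\psi}^{*}P\pi(f)W_{\phi}
    =W_{\psi}^{*}\pi(f)PW_{\phi}=W_{\psi}^{*}RPW_{\phi}.
  \end{equation*}
  The outer terms do not involve $f$, and $\phi$ and $\psi$ are
  arbitrary, so $PR=RP$.  Thus $M$ is invariant under all the
  operators $W_{a}W_{b}^{*}$.

  Now take a nonzero $\xi\in M$, and choose $b$ with
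  $h:=W_{b}^{*}\xi\neq0$.  For all $a\in C_{c}(G_{u})$ and
  $g\in C_{c}(H)$ we have
  \begin{equation*}
    W_{a}L(g)h=W_{a\cdot g}W_{b}^{*}\xi\in M.
  \end{equation*}
  Since $L$ is irreducible, the vectors $L(g)h$ are dense in
  $\HH_{L}$.  So $M$ contains the range of every $W_{a}$, and
  $M=\HH$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
  Define a continuous function on $G_{u}\times G_{u}$ by
  \begin{equation*}
    F(x,y)=\int_{H}a(xt)\overline{b(yt)}\,dt.
  \end{equation*}
  (Continuity holds because the integrand is continuous and, for $x$
  in a compact set $N$, vanishes unless $t$ lies in the compact set
  $H\cap N^{-1}\supp a$.)  By \eqref{eq:right}, \eqref{eq:inner} and
  the substitution $y\mapsto yt$,
  \begin{equation*}
    a\cdot\rip b\phi(x)
    =\int_{H}\int_{G_{u}}a(xt)\overline{b(y)}\phi(yt^{-1})\,
      d\lambda_{u}(y)\,dt
    =\int_{G_{u}}F(x,y)\phi(y)\,d\lambda_{u}(y).
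  \end{equation*}
  Interchanging $a$ and $b$ replaces $F(x,y)$ by $\overline{F(y,x)}$,
  and $f^{*}(xy^{-1})=\overline{f(yx^{-1})}$.  In view of
  \eqref{eq:left}, it therefore suffices to find $f\in C_{c}(G)$ with
  \begin{equation}
    \label{eq:cross}
    f(xy^{-1})=F(x,y)\quad\text{for all }
    (x,y)\in E:=(G_{u}\times K)\cup(K\times G_{u}),
  \end{equation}
  where $K=\supp\phi\cup\supp\psi$.

  The set $E$ is closed in $G_{u}\times G_{u}$.  The continuous map
  $m:E\to G$ given by $m(x,y)=xy^{-1}$ is proper: if $C\subset G$ is
  compact, then $m^{-1}(C)$ is a closed subset of the compact set
  $(CK\times K)\cup(K\times C^{-1}K)$.  Hence $m$ is a closed map.  In
  particular, $m(E)$ is closed in $G$, and $m:E\to m(E)$ is a quotient
  map.

  If $m(x,y)=m(x',y')$, then $(x',y')=(xt,yt)$ with
  $t=x^{-1}x'=y^{-1}y'\in H$, and so $F(x',y')=F(x,y)$ by left
  invariance of Haar measure.  Thus $F|_{E}=f_{0}\circ m$ for a
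  continuous function $f_{0}$ on $m(E)$.  Since $xy^{-1}=(xt)(yt)^{-1}$
  for $t\in H$, the function $f_{0}$ vanishes off the compact set
  $(\supp a)(\supp b)^{-1}$.  By Tietze's theorem it extends to an
  $f\in C_{c}(G)$, and this $f$ satisfies \eqref{eq:cross}.
\end{proof}

\begin{remark}
  Second countability was not used in this section.  It enters only
  through the construction of $\Ind_{G(u)}^{G}L$ quoted in
  Section~\ref{sec:inducing}.  The proof applies to any locally
  compact Hausdorff groupoid with Haar system for which the formulas
  given there define a representation.
\end{remark}

\begin{example}[Irrational Rotation]
  Let $G$ be the transformation groupoid of an irrational rotation of
  the circle.  Then $H$ is trivial, and for the trivial character $L$
  we have $\HH=\ell^{2}(G_{u})$.  If $a=b=\delta_{u}$, then
  $W_{a}W_{b}^{*}$ is the projection onto $\mathbb{C}\delta_{u}$.  In
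  Lemma~\ref{lem:exact} we may take for $f$ any continuous function on
  the circle $\go$ that equals $1$ at $u$ and vanishes on the finite
  set $r(K)\setminus\{u\}$.  No single $f$ works for all $\phi$ and
  $\psi$, since it would equal $1$ at $u$ and vanish on the rest of a
  dense orbit.  So $f$ must be allowed to depend on $\phi$ and $\psi$.
  The proof of Theorem~\ref{thm:main} requires no control over this
  dependence.
\end{example}

\end{document}
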